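\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}

\begin{document}
\title{Almost square spaces without local reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Abrahamsen, Langemets, and Lima proved that a proper subspace which is
  both an M-ideal and an almost isometric ideal is almost square.
  In particular, so is every non-reflexive M-embedded space.
  We derive these results from one inequality for functionals and one
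  separation argument. Neither the principle of local reflexivity nor the
  $n$-ball property of M-ideals is used.

  We also include a short proof, valid without separability, of their
  theorem that a space has an equivalent almost square norm exactly when it
  contains $c_0$.
\end{abstract}

\maketitle

\section{Introduction}
For a Banach space $X$ we write $B_X$ and $S_X$ for the closed unit ball and
the unit sphere, and $X^*$ for the dual.

\begin{defn}\label{defn:asq}
  A Banach space $X$ is \emph{almost square} (ASQ) if, whenever
  $A \subset S_X$ is finite and $\varepsilon > 0$, some $y \in S_X$
  satisfies $\|a - y\| \le 1 + \varepsilon$ for all $a \in A$.
\end{defn}

The notion is due to Abrahamsen, Langemets, and Lima \cite{ALL}. They ask for
a sequence $(y_n) \subset B_X$ with $\|y_n\| \to 1$ and
$\|a \pm y_n\| \to 1$ for all $a \in A$, which amounts to the same thing.
In one direction, normalize $y_n$. In the other, apply
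Definition~\ref{defn:asq} to $A \cup (-A)$ with $\varepsilon = 1/n$ and note
that $\|a + y\| + \|a - y\| \ge 2$.

Our subject is Theorem~4.2 in \cite{ALL}: if a subspace $Y \ne X$ is an
M-ideal and an almost isometric ideal in $X$, then $Y$ is ASQ. Its best known
case says that non-reflexive spaces which are M-ideals in their biduals are
ASQ (see \cite[Corollary~4.3]{ALL}).

The proof in \cite{ALL} splits $X^{**}$ as an $\ell_\infty$-sum and picks a
vector in the summand complementary to $Y^{\perp\perp}$. This vector is
carried into $X$ by the principle of local reflexivity, and then into $Y$ by
a second almost isometry. For an M-embedded space one therefore starts in the
fourth dual and uses local reflexivity twice. The same scheme appears in
Pfitzner's proof of \cite[Proposition~6]{Pf} and in \cite[Section~4]{AHT}.
One can replace the first step by the $n$-ball property of M-ideals
(see \cite[Theorem~I.2.2]{HWW}). The work is then done in the proof of that
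theorem, and in the M-embedded case one must still descend from the bidual.

We will move no vectors out of any bidual. Instead we observe that the
existence of the vector in Definition~\ref{defn:asq} comes down to an
explicit weak$^*$ compact convex set $K$ not covering the dual unit ball.
The projection associated with an M-ideal $Y$ maps $K$ into a ball of radius
less than one, so $K$ misses every norm one functional in $Y^\perp$. Since
lying outside $K$ is a weak$^*$ open condition, Goldstine's theorem is enough
to handle M-embedded spaces. The only results we quote in the proofs are the
theorems of Hahn--Banach, Banach--Alaoglu, and Goldstine.

The idea of studying intersections of balls by separation in the dual is
classical in M-ideal theory. It goes back to Alfsen and Effros \cite{AE} and
to {\AA}.~Lima \cite{Lima}, and Proposition~\ref{prop:dual} below is an
instance of the usual description of the polar of an intersection. Our
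contribution is the use of this description as a test for ASQ, and the
resulting proofs in Section~\ref{sec:M}.

The paper is arranged as follows. Section~\ref{sec:char} contains the dual
test. In Section~\ref{sec:M} we prove the theorem on M-ideals
(Theorem~\ref{thm:main}) and the one on M-embedded spaces
(Theorem~\ref{thm:membedded}).

Section~\ref{sec:renorming} is independent of the rest. It treats the other
theorem announced in the abstract of \cite{ALL}, on ASQ renormings. There we
combine known ideas to get a short proof from first principles
(Theorem~\ref{thm:renorming}).

As in \cite{ALL}, the scalars are real. Spaces are non-zero and subspaces are
closed. Results from papers on arXiv are cited with their arXiv numbering.

\section{A dual characterization}
\label{sec:char}
Let $A \subset S_X$ be finite and non-empty, and let $r > 1$. Put
\begin{equation*}
  K_a = \{ f \in X^* : f(a) + r\|f\| \le 1 \},
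  \qquad
  K_X(A,r) = \conv \bigcup_{a \in A} K_a .
\end{equation*}
Thus $K_a$ consists of the functionals which are at most $1$ on the ball
$a + rB_X$. It is convex and weak$^*$ closed, contains $0$, and lies in
$(r-1)^{-1}B_{X^*}$. Being the convex hull of finitely many weak$^*$ compact
convex sets, $K_X(A,r)$ is weak$^*$ compact.

\begin{prop}\label{prop:dual}
  The following are equivalent.
  \begin{enumerate}
  \item\label{it:dual} $B_{X^*} \not\subset K_X(A,r)$.
  \item\label{it:primal} Some $x \in S_X$ satisfies $\|x - a\| < r$ for all
    $a \in A$.
  \end{enumerate}
  In particular, $X$ is ASQ if and only if \ref{it:dual} holds for all such
  $A$ and $r$.
\end{prop}

\begin{proof}
  \ref{it:dual} $\Rightarrow$ \ref{it:primal}.
  Let $g \in B_{X^*} \setminus K_X(A,r)$. Separation in the weak$^*$ topology
  gives $x \in S_X$ with
  \begin{equation*}
    f(x) < g(x) \le 1 \qquad \text{for all } f \in K_X(A,r).
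  \end{equation*}
  Given $a \in A$, choose $h \in S_{X^*}$ with $h(x-a) = \|x-a\|$. We have
  $h(a) + r > 0$ and $h/(h(a)+r) \in K_a$. Hence $h(x) < h(a) + r$, that is,
  $\|x-a\| < r$.

  \ref{it:primal} $\Rightarrow$ \ref{it:dual} (not needed below).
  A non-zero $f \in K_a$ satisfies $f(x) < f(a) + r\|f\| \le 1$. So
  $f(x) < 1$ throughout $K_X(A,r)$, and a norming functional for $x$ lies
  outside this set.
\end{proof}

\section{M-ideals and M-embedded spaces}
\label{sec:M}
A subspace $Y$ of $X$ is an \emph{M-ideal} if there is a linear projection $Q$
of $X^*$ onto the annihilator $Y^\perp$ such that
\begin{equation*}
  \|f\| = \|Qf\| + \|f - Qf\| \qquad \text{for all } f \in X^*.
\end{equation*}
The space $X$ is \emph{M-embedded} if it is an M-ideal in $X^{**}$.

As in \cite{ALN}, we call $Y$ an \emph{almost isometric ideal (ai-ideal)} in
$X$ if, for each finite dimensional subspace $E \subset X$ and each $r > 1$,
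there is a linear map $u : E \to Y$ which fixes the points of $E \cap Y$ and
satisfies $r^{-1}\|e\| \le \|ue\| \le r\|e\|$ on $E$.

The M-ideal property is used only in the following lemma.

\begin{lem}\label{lem:key}
  Let $Y \ne X$ be an M-ideal in $X$. If $A \subset S_Y$ is finite and
  non-empty and $r > 1$, then $B_{X^*} \not\subset K_X(A,r)$.
\end{lem}

\begin{proof}
  Let $a \in A$ and $f \in K_a$. Since $Qf$ vanishes at $a$, we have
  $|f(a)| \le \|f - Qf\|$, and so
  \begin{equation*}
    r\|Qf\| = r\|f\| - r\|f - Qf\| \le r\|f\| + f(a) \le 1.
  \end{equation*}
  By convexity $\|Qf\| \le 1/r < 1$ for all $f \in K_X(A,r)$. As $Y \ne X$,
  there is $g \in Y^\perp$ of norm one. Then $\|Qg\| = 1$, so
  $g \notin K_X(A,r)$.
\end{proof}

We can now prove \cite[Theorem~4.2]{ALL}. The statement there also assumes
that $X$ is non-reflexive, which we will not need.

\begin{thm}\label{thm:main}
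  If a subspace $Y \ne X$ is an M-ideal and an ai-ideal in a Banach space
  $X$, then $Y$ is ASQ.
\end{thm}

\begin{proof}
  Let $A \subset S_Y$ be finite and non-empty, and let $r > 1$.
  Lemma~\ref{lem:key} and Proposition~\ref{prop:dual} give $x \in S_X$ with
  $\|x - a\| < r$ for all $a \in A$. Take
  $u : \linspan(A \cup \{x\}) \to Y$ as in the definition of an ai-ideal, with
  the same $r$, and put $y = ux/\|ux\| \in S_Y$. For $a \in A$ we get
  \begin{equation*}
    \|y - a\| \le \bigl| 1 - \|ux\| \bigr| + \|u(x - a)\| \le (r - 1) + r^2 .
  \end{equation*}
  The right-hand side tends to $1$ as $r \downarrow 1$.
\end{proof}

To apply Theorem~\ref{thm:main} to $X \subset X^{**}$ one would have to know
that $X$ is an ai-ideal in $X^{**}$, and this is the principle of local
reflexivity. The dual test lets us bypass it.

\begin{thm}\label{thm:membedded}
  If $X$ is M-embedded and not reflexive, then $X$ is ASQ.
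\end{thm}

\begin{proof}
  Let $A \subset S_X$ be finite and non-empty, and let $r > 1$. By
  Lemma~\ref{lem:key}, applied to $X \subset X^{**}$, the weak$^*$ open set
  $X^{***} \setminus K_{X^{**}}(A,r)$ meets $B_{X^{***}}$. By Goldstine's
  theorem it contains some $g \in B_{X^*}$. The canonical embedding
  $X^* \subset X^{***}$ preserves norms and values at the points of $A$, so
  $K_X(A,r) \subset K_{X^{**}}(A,r)$. Hence $g \notin K_X(A,r)$, and $X$ is
  ASQ by Proposition~\ref{prop:dual}.
\end{proof}

\section{Renorming}
\label{sec:renorming}
For separable spaces the next result is \cite[Theorem~2.9]{ALL}, where the
norm is built from Sobczyk's theorem. Becerra Guerrero, L\'opez-P\'erez, and
Rueda Zoca removed separability by renorming a complemented copy of
$\ell_\infty$ in the bidual (see Theorem~2.3 and Corollary~2.4 in \cite{BLR}).

The proof below needs no projection and no bidual, but its ingredients are
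not new. Subtracting a limit of the coordinate functionals is the idea of
\cite[Theorem~2.1]{BLR}. A norm of the same shape as ours, with a quotient
term, is used for copies of $c_0(\kappa)$, $\kappa$ uncountable, in
\cite[Theorem~3.6]{ACLLR}. In the converse we get the lower $c_0$-estimate
from the upper one by a change of signs, as James does in \cite{James}. This
takes the place of the finite dimensional estimates in
\cite[Lemma~2.2 and Theorem~2.4]{ALL}.

\begin{thm}\label{thm:renorming}
  A Banach space $X$ has an equivalent ASQ norm if and only if it has a
  subspace isomorphic to $c_0$.
\end{thm}

\begin{proof}
  Let $Y \subset X$ have a basis $(e_n)$ equivalent to the unit vector basis
  of $c_0$. Extend the coordinate functionals to a bounded sequence
  $(f_n) \subset X^*$ and let $f$ be a weak$^*$ cluster point of this
  sequence. Then $f$ vanishes on $Y$. So the functionals $g_n = f_n - f$ still
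  extend the coordinate functionals, and they cluster weak$^*$ at $0$. Put
  \begin{equation*}
    \tn x \tn = \max \bigl\{ \dist(x,Y),\ \sup_n |g_n(x)| \bigr\}.
  \end{equation*}
  There is a constant $C$ such that $\tn x \tn \le C\|x\|$ on $X$ and
  $\|y\| \le C \tn y \tn$ on $Y$. For $x \in X$ and $y \in Y$ we then have
  \begin{equation*}
    \|x\| \le \|x - y\| + C \tn y \tn \le (1 + C^2)\|x - y\| + C \tn x \tn .
  \end{equation*}
  Taking the infimum over $y$ gives $\|x\| \le (1 + C + C^2) \tn x \tn$, so
  $\tn \cdot \tn$ is an equivalent norm. Given a finite subset $A$ of its unit
  sphere and $\varepsilon > 0$, pick $n$ with $|g_n(a)| \le \varepsilon$ for
  all $a \in A$. We have $\tn e_n \tn = 1$, and subtracting $e_n$ from $a$
  affects only the term $|g_n(a)|$ in $\tn a \tn$. Thus
  $\tn a - e_n \tn \le 1 + \varepsilon$, and the new norm is ASQ.

  Conversely, suppose that $(X, \|\cdot\|)$ is ASQ. If $a, y \in S_X$ satisfy
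  $\|a \pm y\| \le 1 + \varepsilon$, then for $t \ge 0$ and $s = \min\{t,1\}$,
  \begin{equation*}
    \|ta \pm y\| \le s\|a \pm y\| + (t - s) + (1 - s)
    \le \max\{t,1\} + \varepsilon .
  \end{equation*}
  Hence, given finitely many vectors $v$ of norm less than $3/2$, there is
  $y \in S_X$ for which all the vectors $v \pm y$ have norm less than $3/2$.
  By induction we find $(y_n) \subset S_X$ such that
  $\|\pm y_1 \pm \dots \pm y_n\| < 3/2$ for every $n$ and all signs.

  Let $z = \sum_{k=1}^n t_k y_k$ and $m = \max_k |t_k| = |t_j|$. By convexity
  $\|z\| \le 3m/2$. The same bound holds for $2t_j y_j - z$, whose
  coefficients differ from those of $z$ only in sign. Therefore
  $\|z\| \ge 2m - 3m/2 = m/2$, and $(y_n)$ is equivalent to the unit vector
  basis of $c_0$.
\end{proof}

\end{document}
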